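# Multistate stimulated Raman adiabatic passage with nearly exponential accuracy and optimal scaling of the pulse area

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct elementary pump and Stokes pulses for stimulated Raman adiabatic passage (STIRAP) through the magnetic sublevels of $J\to J$ and $J\to J-1$ transitions, for every integer $J\ge1$ and without shortcut fields. We prove that the transfer error falls with the pulse area $A$ at least as fast as $\exp(-cA/\ln A)$. The bound persists at all larger amplitudes, and for detunings and Zeeman shifts up to a fixed fraction of the smallest gap. At large areas, an exponentially small correction makes the resonant transfer exactly complete. For $J\to J$ chains, a given accuracy requires an area only linear in $J$, which is optimal. We show that the recently proposed quasiparallel pulses instead have an error of order $A^{-10/3}$ and need an area at least of order $J^{3/2}$. For $J\to J-1$ chains, any pulses need an area of order $J\ln J$, and ours come within a factor $\ln J$ of this limit. A bound that includes spontaneous emission is also derived.

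## I. Introduction

STIRAP moves population between the ends of a chain of states along a dark eigenstate, which avoids the lossy excited states [1]. It extends to every resonant chain with an odd number of states [2]. The standard example is a set of magnetic sublevels driven by two circularly polarized pulses. The price is a large pulse area, which increases with the accuracy and with the length of the chain.

There are several ways to lower this price. Shortcut fields give complete transfer, but add couplings between the ground sublevels [3]. A recent five-state shortcut avoids such fields by shaping the four couplings individually at large detuning [4]. Gaussian pulses have been optimized numerically against leakage in a multilevel chain [5]. Two equal fields can invert a spin-like chain exactly [6], but they populate the excited states strongly and require a precise area.

The closest work is that of Dimitrov and Vitanov [7], who use only the two existing fields. Extending the three-state method of Ref. [8], they keep the nearest bright eigenenergies parallel to the dark one. They obtain pulse shapes for up to nine states, and their simulations show errors orders of magnitude below those of Gaussian pulses. They also observe that $J\to J$ chains outperform $J\to J-1$ chains. They give no error bound, and do not determine how much area a long chain needs.

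Our approach draws on three known ideas.

- Slowing down at a small gap can make the duration proportional to the inverse gap [9].
- Optimally truncated adiabatic expansions have exponentially small remainders [10,11]. Schmidhuber and Lloyd recently combined a gap-adapted schedule with nearly exponential accuracy for a two-level Hamiltonian [12].
- The squared $J\to J$ Hamiltonian is a supersymmetric Lipkin-Meshkov-Glick model, whose gap was studied by Unanyan [13].

The main result is an explicit pulse pair for every chain length, with an error bound whose constants do not depend on $J$. For $J\to J$, error $\epsilon$ is reached with area

$$A\le C\left[J+\sqrt J\,\ln\ln(1/\epsilon)\right]\ln(1/\epsilon).$$

This is optimal in $J$. For amplitude-robust transfer, it is optimal in $\epsilon$ up to the double logarithm.

Section II explains the idea for three states. Section III gives the multistate pulses, their error, the limits for arbitrary pulses, and the comparison with Ref. [7]. Section IV treats spontaneous emission, and Sec. V concludes. The longer derivations are in Appendices A–D.

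All results are analytic. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. A subscript $J$ indicates dependence on the chain.

## II. Three-state STIRAP

### A. Standard STIRAP

We use a dimensionless time $\tau$ and set $\hbar=1$. For pump and Stokes Rabi frequencies $\Omega_p$ and $\Omega_s$, the dark state is $\cos\theta|1\rangle-\sin\theta|3\rangle$, with $\tan\theta=\Omega_p/\Omega_s$. On resonance, the final state depends only on how $\theta$ varies with the accumulated pulse area.

### B. Optimization of three-state STIRAP

The quasiparallel pulses of Ref. [7] have a gap proportional to $f_q$ and a mixing angle $\theta$, where

$$f_q=1-\sin^8\tau,\qquad \dot\theta=\tfrac43\cos^4\tau,\qquad \theta(0)=\tfrac\pi4,\qquad |\tau|\le\tfrac\pi2. \tag{1}$$

A short time $x$ after turn-on, the accumulated area grows as $x^3$ and $\theta$ grows as $x^5$. Thus $\theta$ is a $5/3$ power of the area. Such edge singularities are known to produce power-law errors [14].

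We instead take $\Omega_p/\Omega_s=\exp(2\sinh\tau)$. This ratio is analytic, and it approaches its limits so fast that the fields can be switched off early at very little cost.

## III. Multistate STIRAP

### A. Angular-momentum chain and Hamiltonian

The chain $g_0,e_0,g_1,\dots,e_{J-1},g_J$ has $N=2J+1$ states. The magnetic number is $m=2r-J$ for $g_r$ and $m=2r+1-J$ for $e_r$. The system starts in $g_0$, and $P_N$ is the final population of $g_J$. The area of a pulse is $\int|\Omega|\,d\tau$.

The pump couples $g_r$ to $e_r$, and the Stokes field couples $e_r$ to $g_{r+1}$. The Clebsch-Gordan coefficients have moduli $a_r/\nu$ and $b_r/\nu$, respectively. We label the two families by $\alpha$:

| Chain | $\alpha$ | $a_r^2$ | $b_r^2$ | $\nu^2$ |
|---|---|---|---|---|
| $J\to J$ | 0 | $(2r+1)(2J-2r)$ | $(2r+2)(2J-2r-1)$ | $2J(J+1)$ |
| $J\to J-1$ | 1 | $(2J-2r)(2J-2r-1)$ | $(2r+2)(2r+1)$ | $2J(2J+1)$ |

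Define

$$\xi=\frac{\Omega_p-\Omega_s}{\Omega_p+\Omega_s},\qquad p=\frac{1+\xi}2,\qquad s=\frac{1-\xi}2.$$

With suitable phases of the basis states, the rotating-wave Hamiltonian of Ref. [7] is

$$H=\frac{\Omega_p+\Omega_s}{2\nu}H_0(\xi)+Z,\qquad H_0=V+V^T,\qquad (Vx)_r=pa_rx_r-sb_rx_{r+1}. \tag{2}$$

Here $V$ maps ground amplitudes $x$ to excited amplitudes $y$. The constant diagonal matrix $Z$ contains the single-photon detuning and the Zeeman shifts. The derivative $B=\partial_\xi H_0$ is independent of $\xi$.

### B. Dark state and dark-bright gap

The normalized dark state $D(\xi)$ has ground amplitudes obeying $d_{r+1}=(pa_r/sb_r)\,d_r$. It connects $D(-1)=g_0$ to $D(1)=g_J$.

Let $\sigma(\xi)$ be the smallest positive eigenvalue of $H_0$. We do not need its exact value. Define

$$\begin{aligned}
G^2&=1+J|\xi|,& \varrho&=G^2/J &&(J\to J),\\
G^2&=1+J(1-|\xi|),& \varrho&=G/J &&(J\to J-1).
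\end{aligned}$$

Appendix A shows that, for all $\xi\in[-1,1]$ and all vectors $\psi$,

$$\sigma\ge G/3,\qquad \varrho\,\|B\psi\|\le\|H_0\psi\|+2G\|\psi\|. \tag{3}$$

The second inequality implies that the dark state changes little over a range of order $\varrho$ in $\xi$. For $J\to J$, this range shrinks to $1/J$ where the two fields are equal, so the passage must slow down there.

### C. Pulse shapes

We propose the pulses

$$\Omega_{p,s}(\tau)=\nu\Lambda\,f(\tau)\,h(\tau)\,[1\pm\xi(\tau)], \tag{4}$$

where

$$\begin{aligned}
\xi&=\tanh\frac{\sinh\tau}{J}, & h&=\operatorname{sech}\frac\tau4+\frac1{\sqrt J} &&(J\to J),\\
\xi&=\tanh\Big(\tau+\frac{\sinh\tau}{J}\Big), & h&=1 &&(J\to J-1).
\end{aligned} \tag{5}$$

The parameter $\Lambda$ sets the amplitude. The mask $f$ is any smooth even function with $0\le f\le1$ that equals one for $|\tau|\le\tau_0$ and vanishes for $|\tau|\ge\tau_0+1$. The duration is fixed by a design amplitude $\Lambda_0$ through

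$$\cosh\tau_0=J\Lambda_0 .$$

The pulses are smooth, nonnegative, of finite duration and counterintuitively ordered. Each has area $A=\nu\Lambda\int fh\,d\tau$. At $\Lambda=\Lambda_0$,

$$A\le C\Lambda_0\,(J+\sqrt J\ln\Lambda_0)\quad(J\to J),\qquad A\le CJ\Lambda_0\ln(J\Lambda_0)\quad(J\to J-1). \tag{6}$$

### D. Transfer error

Appendix B proves the following bound. *For every $J\ge1$, every $\Lambda_0\ge C$, every amplitude $\Lambda\ge\Lambda_0$ and every $Z$ with $\|Z\|\le c\Lambda_0$,*

$$1-P_N\le\epsilon_0\equiv CJ^\alpha e^{-c\Lambda_0}. \tag{7}$$

One pulse shape therefore works throughout a range of amplitudes, detunings and magnetic fields. For fixed $J$, Eqs. (6) and (7) give an error at most $\exp(-c_JA/\ln A)$ at large $A$.

For a target error $\epsilon\le10^{-2}$, choose $\Lambda_0=C\ln(J^\alpha/\epsilon)$. The required area is then

$$\begin{aligned}
A&\le C\,[J+\sqrt J\ln\ln(1/\epsilon)]\ln(1/\epsilon) &&(J\to J),\\
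A&\le CJ\,[\ln J+\ln\ln(1/\epsilon)]\ln(J/\epsilon) &&(J\to J-1).
\end{aligned} \tag{8}$$

### E. Complete transfer

The remaining error can be removed with the same two fields. *For either family, every $J$ and every $\Lambda_0\ge C_J$, there is a smooth correction $\delta\xi(\tau)$ such that the pulses (4) with $\xi+\delta\xi$ give*

$$P_N=1\quad\text{at }\Lambda=\Lambda_0,\ Z=0. \tag{9}$$

The correction is supported in $1\le\tau\le1+1/\Lambda_0$ and has size at most $C_Je^{-c\Lambda_0}$. The pulses remain nonnegative and their ratio remains monotonic. Equation (7) still holds for $\Lambda_0\le\Lambda\le2\Lambda_0$, with a prefactor depending on $J$. The proof is in Appendix C.

### F. Limits for arbitrary pulses

Consider any two pulses, with arbitrary phases and detunings, each of area at most $A$. Let $W$ be the diagonal operator equal to $\nu\sum_{q<r}b_q^{-1}$ on both $g_r$ and $e_r$.

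This operator commutes with $Z$ and with the pump coupling. Its commutator with the Stokes coupling is a direct sum of $2\times2$ blocks of norm $|\Omega_s|/2$. Hence $|d\langle W\rangle/d\tau|\le|\Omega_s|/2$, and integration gives $A\ge2P_N\nu\sum_rb_r^{-1}$.

For $J\to J$ we have $b_r\le J+\frac12\le\nu$. For $J\to J-1$ we have $b_r\le2r+2$ and $\nu\ge2J$. Therefore

$$A\ge2P_NJ\quad(J\to J),\qquad A\ge2P_NJ\ln(J+1)\quad(J\to J-1). \tag{10}$$

At fixed error and large $J$, our $J\to J$ pulses thus need less area than any pulses on the $J\to J-1$ chain. In this sense the ordering of the two families observed in Ref. [7] is intrinsic.

Amplitude robustness sets a second limit, analogous to the Chebyshev bound in fixed-point search [15]. Let $Z=0$, and suppose that the error is at most $\epsilon$ whenever both fields are multiplied by a factor $\lambda\ge1$.

The amplitude $S(\lambda)$ to remain in $g_0$ is entire. It is also even, because reversing the signs of the excited states reverses $\lambda$. It satisfies $S(0)=1$, $|S|\le e^{A|\operatorname{Im}\lambda|}$, and $|S|\le\sqrt\epsilon$ for real $|\lambda|\ge1$.

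Cut the plane along these two rays. There $\operatorname{Re}\sqrt{1-\lambda^2}\ge|\operatorname{Im}\lambda|$, so $S\,e^{-A\sqrt{1-\lambda^2}}$ is bounded. The Phragmén-Lindelöf principle at $\lambda=0$ gives

$$A\ge\tfrac12\ln(1/\epsilon). \tag{11}$$

### G. Comparison with the quasiparallel pulses

The prescription of Ref. [7], extended to all $J$, is

$$H=\gamma f_q(\tau)\,\frac{H_0(\xi)}{\sigma(\xi)},\qquad \xi=\tan\Big(\theta-\frac\pi4\Big), \tag{12}$$

with $f_q$ and $\theta$ from Eq. (1) and with central gap $\gamma$. Appendix D establishes two properties of these pulses.

1. For every fixed chain, $A^{10/3}(1-P_N)$ is bounded, and its average over $[A,2A]$ tends to a positive limit.
2. For $J\to J$, reaching $P_N\ge1/2$ requires $A\ge cJ^{3/2}$.

The results are collected below.

| | Quasiparallel pulses | Present pulses | Any pulses |
|---|---|---|---|
| Worst error over amplitudes at or above the nominal one, fixed $J$ | of order $A^{-10/3}$ | $\le e^{-c_JA/\ln A}$ | $\ge e^{-2A}$ |
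| Area at fixed error, $J\to J$ | at least of order $J^{3/2}$ | $O(J)$ | at least of order $J$ |
| Area at fixed error, $J\to J-1$ | at least of order $J\ln J$ | $O(J\ln^2J)$ | at least of order $J\ln J$ |

The first row applies in particular to the five-, seven- and nine-state chains of Ref. [7].

## IV. Effects of dissipation

Let every excited state decay at total rate $\Gamma$, with arbitrary branching, and take $Z=0$. Denote by $\psi$ the lossless solution and by $y$ its excited part. Appendix B gives

$$\|y\|^2\le C(\Lambda^{-2}+\epsilon_0),\qquad L\equiv\Gamma\!\int\!\|y\|^2d\tau\le C\Gamma\left[\frac{(\ln2J)^\alpha}{\Lambda^2}+\tau_0\epsilon_0\right]. \tag{13}$$

Let $\psi_\Gamma$ be the no-jump solution of the master equation, with excited part $y_\Gamma$. Its final loss of squared norm is $L'=\Gamma\int\|y_\Gamma\|^2d\tau$. We may assume $L\le1$.

Since $d\langle\psi|\psi_\Gamma\rangle/d\tau=-\frac\Gamma2\langle y|y_\Gamma\rangle$, the final overlap has modulus at least $1-\frac12\sqrt{LL'}$. Squaring gives $1-L'\ge1-\sqrt{LL'}$, so $L'\le L$.

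The overlap is therefore at least $1-L/2$, and the part of $\psi_\Gamma$ orthogonal to $\psi$ has squared norm at most $L$. The target amplitude is then at least $(1-L/2)\sqrt{1-\epsilon_0}-\sqrt{L\epsilon_0}$. Trajectories with jumps can only add target population, so for every $\Gamma$,

$$1-P_N\le2L+3\epsilon_0. \tag{14}$$

With decay the bound is thus a power law in $\Lambda$. For $J\to J$, its leading term is independent of the chain length.

## V. Conclusion

We have given two-field STIRAP pulses for all $J\to J$ and $J\to J-1$ chains with integer $J$. They replace the $A^{-10/3}$ error of the quasiparallel pulses by a nearly exponential one, which can be made exactly zero at the design point. For $J\to J$, they reduce the required area from at least order $J^{3/2}$ to the optimal order $J$.

The comparisons are scaling statements. We have not optimized the constants, and we do not claim an advantage at the particular areas simulated in Ref. [7]. The amplitude robustness concerns a common factor in both fields. The $J\to J$ schedule relies on a pump-to-Stokes ratio that is accurate to order $1/J$.

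It remains open whether the double logarithm in Eq. (8), and the extra factor $\ln J$ for $J\to J-1$, can be removed. The optimal joint dependence on $J$ and $\epsilon$ is also open.

## Appendix A: Derivation of the gap estimates

The quantity $\sigma^2$ is the smallest eigenvalue of $VV^T$.

### 1. The $J\to J$ chain

Identify each state with the spin-$J$ state of the same $m$. Then $V$ is the restriction of $pJ_+-sJ_-=\xi J_x+iJ_y$ to the ground states, and $B$ acts as $J_x$. On the ground and excited states, respectively,

$$V^TV=J_y^2+\xi^2J_x^2-\xi J_z,\qquad VV^T=J_y^2+\xi^2J_x^2+\xi J_z. \tag{A1}$$

Thus $\xi^2\|B\psi\|^2\le\|H_0\psi\|^2+J|\xi|\|\psi\|^2$. Since $\|B\|\le J$ and $\varrho=|\xi|+1/J$, the second inequality in Eq. (3) follows.

For the gap, expand

$$\|V^Ty\|^2=\sum_r(p^2a_r^2+s^2b_r^2)y_r^2-2ps\sum_ra_rb_{r-1}y_ry_{r-1}.$$

For any numbers $|t_r|\le|\xi|$ we have $4ps\le(1+t_r)(1-t_r)$. Each cross term is therefore bounded in modulus by $\frac14(1+t_r)^2a_r^2y_{r-1}^2+\frac14(1-t_r)^2b_{r-1}^2y_r^2$. Hence $\sigma^2\ge\min_rU_r$, where

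$$U_r=p^2a_r^2+s^2b_r^2-\tfrac14(1+t_{r+1})^2a_{r+1}^2-\tfrac14(1-t_r)^2b_{r-1}^2$$

and $a_J=b_{-1}=0$. With $m=2r+1-J$ and $Y=J(J+1)-m^2-2\ge0$,

$$a_r^2=Y+2+m,\quad b_r^2=Y+2-m,\quad a_{r+1}^2=Y-3m,\quad b_{r-1}^2=Y+3m.$$

The choice $t_r=-\xi/3$ gives $U_r=1+\xi^2+\frac49\xi^2Y$. This recovers Unanyan's bound $\sigma^2\ge1+\xi^2$ [13], which suffices when $J|\xi|\le8$.

For $J|\xi|>8$, take $t_r=\eta(2r-J)$ with $\eta=|\xi|/J$, and put $X=J^2-m^2$. Then

$$U_r=1+\xi^2+\xi m+3\eta(1+\eta)m^2-\eta Y+\tfrac12\eta^2Y(X-1).$$

Here $X\ge2J-1$ and $Y=X+J-2$, so $X\le Y\le3X/2$ and $X-1\ge2X/3$. Also $|\xi m|\le\eta(m^2+J^2/4)$. It follows that

$$U_r\ge1+\tfrac74J|\xi|-\tfrac72\eta X+\tfrac13(\eta X)^2\ge\tfrac74J|\xi|-9\ge G^2/9 .$$

### 2. The $J\to J-1$ chain

Introduce two bosonic modes $\hat u,\hat v$, with $g_r=|2r,2J-2r\rangle$ and $e_r=|2r,2J-2r-2\rangle$. Then

$$V=p\hat v^2-s\hat u^2=\hat c_+\hat c_-,\qquad \hat c_\pm=\sqrt p\,\hat v\pm\sqrt s\,\hat u .$$

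The two operators commute, and $[\hat c_\pm,\hat c_\pm^\dagger]=1$. For a normalized excited vector $y$ and either sign,

$$\|V^Ty\|^2\ge\|\hat c_\pm^\dagger y\|^2=1+\langle\hat c_\pm^\dagger\hat c_\pm\rangle .$$

Averaging over the signs gives

$$\sigma^2\ge1+\min\langle p\hat v^\dagger\hat v+s\hat u^\dagger\hat u\rangle\ge1+(J-1)(1-|\xi|)\ge G^2/2 .$$

Finally, $\|B\|\le2J$ gives $\varrho\|B\|\le2G$. This completes the proof of Eq. (3).

## Appendix B: Derivation of the error bound

The iteration on shrinking complex domains follows the method of Refs. [10,11]. Equation (3) is what makes it uniform in $J$. Dots denote time derivatives and primes denote $\xi$ derivatives.

### 1. Analytic continuation of the dark state

Fix a real $\xi_0$, and evaluate $\sigma$ and $\varrho$ there. On the circle $|z|=\sigma/2$, we have $\|(H_0-z)^{-1}\|\le2/\sigma$ and $\|H_0(H_0-z)^{-1}\|\le2$. Equation (3) then gives $\|B(H_0-z)^{-1}\|\le14/\varrho$.

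The Neumann series for the resolvent therefore converges for complex $\xi$ with $|\xi-\xi_0|\le\varrho/100$. The spectral projector $\Pi(\xi)$ enclosed by the circle is analytic, has rank one, and satisfies $\|\Pi(\xi)-\Pi(\xi_0)\|\le1/6$. Its eigenvalue vanishes for real $\xi$, and hence identically.

With $D_0=D(\xi_0)$, define

$$D=\frac{\Pi D_0}{\sqrt{D_0^T\Pi D_0}},\qquad R_0=\frac1{2\pi i}\oint(H_0-z)^{-1}\frac{dz}z,\qquad Q=1-DD^T.$$

These are analytic, with $D^TD=1$, $H_0R_0=R_0H_0=Q$ and $R_0D=0$. On the disc of half the radius, Cauchy's estimates give

$$\|D\|\le2,\quad\|R_0\|\le\frac3\sigma,\quad\|D'\|\le\frac C\varrho,\quad\|D''\|\le\frac C{\varrho^2},\quad\|R_0'\|\le\frac C{\sigma\varrho}. \tag{B1}$$

### 2. Estimates for the pulse shapes

Write $\xi=\tanh\rho$ with $\rho=\alpha\tau+J^{-1}\sinh\tau$. For real $\tau$, put

$$w=J^{-1}\cosh\tau,\qquad k=G^\alpha .$$

Let $\kappa=e^{|\tau|/4}$ if $\alpha=0$ and $w\le1$, and let $\kappa=1$ otherwise.

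At a complex time within $1/4$ of $\tau$, we have $|\operatorname{Im}\rho|\le\frac12+\tan(\frac14)|\operatorname{Re}\rho|$. Since $|\cosh\rho|^2=\sinh^2\operatorname{Re}\rho+\cos^2\operatorname{Im}\rho$, this implies $|\cosh\rho|\ge ce^{|\operatorname{Re}\rho|}$. Moreover, $|\operatorname{Re}\rho|\ge\alpha|\tau|+cw-C$. At such complex times, therefore,

$$|\dot\xi|\le C(\alpha+w)e^{-2\alpha|\tau|-cw},\qquad |h|\ge c\,h(\tau).$$

For $\alpha=0$, we have $\varrho\ge c\min(1,w)$, and so $G^2\ge c\min(J,\cosh\tau)$.

For $\alpha=1$, we have $\varrho G=1/J+1-|\xi|\ge ce^{-2|\tau|}$. The term $1-|\xi|$ gives this for $w\le1$, and the term $1/J$ gives it for $w\ge1$. In this case also $G\le1+\sqrt{2J}\,e^{-|\tau|}$.

In both families, consequently,

$$|\dot\xi|\le C\varrho k\,e^{-cw},\qquad hG\ge ck\kappa,$$

and $k\le C$ for $w\ge1$.

Now take the disc of radius $d=d_0/k$ about $\tau$, where $d_0$ is a small absolute constant. In this disc $\xi$ stays within $\varrho/200$ of $\xi(\tau)$, so Eq. (B1) applies. With $R=R_0/(\Lambda h)$,

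$$\|\dot D\|\le Cke^{-cw},\qquad \|R\|\le1/E,\qquad E\equiv c_1\Lambda k\kappa, \tag{B2}$$

for an absolute constant $c_1>0$.

Let $g_\pm$ be $g_J$ for $\tau\ge0$ and $g_0$ for $\tau<0$. Then $\|D-g_\pm\|\le Ce^{-cw}$ in the disc. This is trivial for $w\le1$, and follows by integrating Eq. (B2) for $w\ge1$. If $z_\pm$ is the eigenvalue of $Z$ on $g_\pm$, we obtain

$$\|i\dot D-(Z-z_\pm)D\|\le F\equiv C(k+\|Z\|)e^{-cw}. \tag{B3}$$

### 3. Corrected dark state

For $|\tau|\le\tau_0$, we have $H=\Lambda hH_0+Z$. Consider $\phi=D+u$ with $D^Tu=0$, and define

$$\mu(u)=-i\dot D^Tu-D^TZ(D+u),\qquad \mathcal B(u)=i\dot D+i\dot u-Z(D+u)-\mu(u)u .$$

Since $D^T\mathcal B=\mu$, direct substitution gives

$$i\dot\phi-H\phi-\mu\phi=Q\mathcal B(u)-\Lambda hH_0u .$$

Iterate $u_{l+1}=R\mathcal B(u_l)$, starting from $u_0=0$. For $\phi=D+u_n$, the right-hand side above becomes the residual

$$\mathcal E_n=Q[\mathcal B(u_n)-\mathcal B(u_{n-1})].$$

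Suppose that $n+1\le Ed/4$. Let $\|\cdot\|_l$ be the supremum norm on the disc of radius $d[1-l/(n+1)]$. For $u,\tilde u$ of norm at most one, Cauchy's estimate gives

$$\|\mathcal B(u)-\mathcal B(\tilde u)\|_l\le\left[\frac{n+1}d+C(k+\|Z\|)\right]\|u-\tilde u\|_{l-1}\le\frac E2\|u-\tilde u\|_{l-1}.$$

The last step holds when $\Lambda_0$ is large and $\|Z\|/\Lambda_0$ is small. These conditions also give $\|u_1\|_0\le F/E\le1/2$, by Eq. (B3) and $RD=0$.

By induction, $\|u_{l+1}-u_l\|_l\le2^{-l}F/E$, and all iterates have norm at most one. At the real point $\tau$,

$$\|u_n\|\le\frac{2F}E,\qquad\|\mathcal E_n\|\le2^{-n}F,\qquad\|u_n-u_l\|\le2^{1-l}\frac FE\quad(l\le n). \tag{B4}$$

### 4. Accumulated error

The angle $\arccos(|\langle\psi|\phi\rangle|/\|\psi\|\|\phi\|)$ is a metric on rays and is preserved by unitary evolution. The term $\mu\phi$ does not move the ray of $\phi$, and $\|\phi\|\ge1$ at real times. The angle between $\phi$ and the exact solution therefore grows at a rate at most $\|\mathcal E_n\|$.

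Divide $[-\tau_0,\tau_0]$ into intervals $I_j$ of length between one and two. On $I_j$, use the order

$$n_j=\lfloor c_2\Lambda\inf_{I_j}\kappa\rfloor,\qquad c_2=c_1d_0/8,$$

which satisfies $n_j+1\le Ed/4$. Equation (B4) bounds both the residuals and the jumps of $\phi$ between intervals.

On the two ramps $\tau_0\le|\tau|\le\tau_0+1$, use $\phi=D$. Its residual is at most $F$, whatever the mask. There $w\ge\Lambda_0$, so the ramps, their junctions and the two end points contribute at most $C\Lambda_0e^{-c\Lambda_0}$.

The total angle $\Theta$ therefore satisfies

$$\Theta\le C\sum_j2^{-n_j}\sup_{I_j}\left[(k+\Lambda_0)e^{-cw}\right]+C\Lambda_0e^{-c\Lambda_0}.$$

For $\alpha=0$, we have $k=1$. On the intervals with $w\le1$, the growth of $\kappa$ gives $\sum2^{-n_j}\le Ce^{-c\Lambda_0}$. On the others, $2^{-n_j}\le2e^{-c\Lambda_0}$ and $\sum\sup e^{-cw}\le C$.

For $\alpha=1$, every $2^{-n_j}$ is at most $2e^{-c\Lambda_0}$. The suprema sum to at most $C(\sqrt J+\Lambda_0\ln2J)$.

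In both cases $\Theta\le CJ^{\alpha/2}e^{-c\Lambda_0}$, after decreasing $c$. Since $1-P_N\le\Theta^2$, this proves Eq. (7).

For $Z=0$, the same estimates give, at every time,

$$\|y\|\le\|u_n\|+\Theta\le\frac{Ce^{-cw}}{\Lambda\kappa}+\Theta .$$

Squaring and integrating yields Eq. (13).

## Appendix C: Derivation of complete transfer

### 1. Controllability at the dark state

We first show that for $0<|\xi|<1$ the vectors $H_0^lBD$, $l\ge0$, span the orthogonal complement $D^\perp$.

Write a ground vector as $x_r=d_r\varphi_r$. Then $V^TV$ acts on $\varphi$ as

$$(M\varphi)_r=p^2a_r^2(\varphi_r-\varphi_{r+1})+s^2b_{r-1}^2(\varphi_r-\varphi_{r-1}).$$

In each family, $a_r^2$ and $b_{r-1}^2$ are quadratic polynomials in $r$ with a common leading coefficient $\mp4$. Because $p^2-s^2=\xi$, the operator $M$ maps $r^l$ to a polynomial with leading term $\pm4\xi l\,r^{l+1}$. For $\xi\ne0$, it thus raises the degree of every nonconstant polynomial by exactly one.

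The vector $D$ corresponds to $\varphi=1$, and $D'$ corresponds to a polynomial of degree one. Hence

$$D,\quad D',\quad V^TVD',\quad\dots,\quad(V^TV)^{J-1}D'$$

correspond to polynomials of degrees $0,\dots,J$, and they form a basis of the ground space.

The last $J$ of these vectors span the ground part of $D^\perp$. The operator $V$ maps that part bijectively onto the excited space, and $V^TV$ maps it bijectively onto itself. So $H_0^lD'$, $l=1,\dots,2J$, span $D^\perp$. The claim follows from $BD=-H_0D'$.

### 2. Construction of the correction

Fix $J$, and take $Z=0$ and $\Lambda=\Lambda_0$. Multiplying the excited amplitudes by $i$ makes the Schrödinger equation real, and we regard all states as real vectors.

Use the time $t=\Lambda_0(\tau-1)\in[0,1]$. Set $\delta\xi=\sum_{j=1}^{2J}\beta_j\chi_j(t)$, with smooth real functions $\chi_j$ supported in $(0,1)$. Let $U_\beta$ be the propagator across this window. An asterisk denotes evaluation at $\tau=1$.

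Let $\psi_-$ be the state at $t=0$. Let $\psi_+$ be the state at $t=1$ that subsequently evolves into $g_J$. By Appendix B, their signs can be chosen so that both tend to $D_*$ as $\Lambda_0\to\infty$. Define

$$\Phi(\beta)=Q_*(1-\psi_+\psi_+^T)\,U_\beta\psi_- .$$

This maps $\mathbb R^{2J}$ into $D_*^\perp$, and Eq. (7) gives $\|\Phi(0)\|\le C_Je^{-c\Lambda_0}$. Since $Q_*$ is injective on $\psi_+^\perp$, any zero of $\Phi$ gives $P_N=1$.

As $\Lambda_0\to\infty$, the Hamiltonian in the window tends to $h_*(H_{0*}+\delta\xi\,B)$. Hence $\Phi$ converges near $\beta=0$ together with its first two derivatives. The limiting differential is

$$\delta\xi\mapsto-ih_*\int_0^1e^{-ih_*(1-t)H_{0*}}BD_*\,\delta\xi(t)\,dt .$$

A vector orthogonal to these images for all $\delta\xi$ is orthogonal to every $H_{0*}^lBD_*$. The differential is therefore onto $D_*^\perp$, and we can fix the functions $\chi_j$ so that it is invertible.

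The inverse function theorem, with bounds uniform in large $\Lambda_0$, now gives a zero of $\Phi$ with $|\beta|\le C_Je^{-c\Lambda_0}$. This proves Eq. (9).

Both $\delta\xi$ and $d\,\delta\xi/d\tau$ tend to zero, so positivity and monotonicity are preserved. For $\Lambda\le2\Lambda_0$, the correction changes the final state by at most $\int\|\delta H\|d\tau\le C_Je^{-c\Lambda_0}$. This gives the stated robustness.

## Appendix D: Limits of the quasiparallel pulses

### 1. Dependence on the pulse area

Fix the chain. The spectrum of $H_0$ is simple on $[-1,1]$. In the interior, $H_0$ is an irreducible tridiagonal matrix. At the ends, its eigenvalues are $0$ and $\pm b_r$, and the $b_r$ are distinct.

Use the time $t=(2A)^{-1}\int(\Omega_p+\Omega_s)d\tau\in[0,1]$. The Hamiltonian (12) becomes $\lambda H_0(\xi(t))$, with $\lambda=A/\nu$ and $\xi(t)$ independent of $A$. By Eq. (1), near $t=0$ the function $1+\xi$ is $t^{5/3}$ times a nonvanishing analytic function of $t^{1/3}$. The other end is its mirror image.

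Write $U=U(1,t)$ for the propagator. For any $v(t)\perp D$, integration by parts gives

$$\int Uv\,dt=\frac1{i\lambda}\left\{[UR_0v]-\int U\frac{d(R_0v)}{dt}dt\right\}. \tag{D1}$$

Applying this to $v=\dot D$, we find

$$g_J-U(1,0)g_0=\int_0^1U\dot D\,dt=\frac i\lambda\int_0^1Uv_1\,dt,\qquad v_1=\frac{d(R_0\dot D)}{dt}.$$

The vector $v_1$ lies in the excited space, so it is orthogonal to $D$. Near $t=0$, we have $v_1=t^{-1/3}q+O(1)$ with $q\ne0$, and $\dot v_1=O(t^{-4/3})$.

Fix a large number $K$. A second use of Eq. (D1) bounds the contribution of $[K/\lambda,1-K/\lambda]$ by $C_JK^{-1/3}\lambda^{-5/3}$. On $[0,K/\lambda]$, we have $U=U(1,0)e^{i\lambda tH_0(-1)}+o(1)$. The other end is treated in the same way.

Letting first $\lambda\to\infty$ and then $K\to\infty$ gives

$$\lambda^{5/3}[g_J-U(1,0)g_0]=U(1,0)q_0+q_1+o(1),\qquad q_0=i\int_0^\infty x^{-1/3}e^{ixH_0(-1)}q\,dx,$$

with an analogous vector $q_1$. Both vectors are bright. Both are nonzero, because $\int_0^\infty x^{-1/3}e^{i\omega x}dx\ne0$ for real $\omega\ne0$.

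By the adiabatic theorem [16], $U(1,0)q_0$ is, up to $o(1)$, a sum of fixed vectors multiplied by phases $e^{-i\lambda\int E_jdt}$. Here $E_j$ are the bright eigenvalues, so each integral is nonzero. The cross term with $q_1$ therefore averages to zero over $[\lambda,2\lambda]$.

The target amplitude is real, so $\|g_J-U(1,0)g_0\|^2=(1-P_N)[1+o(1)]$. Thus $\lambda^{10/3}(1-P_N)$ is bounded and has limiting mean $\|q_0\|^2+\|q_1\|^2>0$.

### 2. Dependence on the chain length

Consider $J\to J$. Since $\sigma\le\|V^Te_0\|\le2\sqrt J$,

$$A=\nu\gamma\int\frac{f_q}\sigma\,d\tau\ge c\gamma\sqrt J .$$

It suffices to show that $P_N<1/2$ when $\gamma\le\delta J$, for a small absolute constant $\delta$ and all large $J$. Bounded values of $J$ are covered by Eq. (10).

*Outer regions.* Put $v=(\gamma f_q)^{-1}\sigma R_0\dot D$, so that $\dot D=Hv$ and $d(D^T\psi)/d\tau=iv^T\dot\psi$.

The function $\dot\xi/f_q$ and its derivative are bounded, and $\varrho\ge|\xi|\ge|\tau|/2$. Also $\sigma=1/\|R_0\|$, so Eq. (B1) gives $|\sigma'|\le C\sigma/\varrho$. Hence

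$$\|v\|\le\frac C{\gamma|\tau|},\qquad\|\dot v\|\le\frac C{\gamma\tau^2}.$$

Let $\tau_1=\min(K/\gamma,\pi/2)$. Integration by parts shows that $D^T\psi$ changes by at most $C/K$ before $-\tau_1$. The same holds after $\tau_1$ for the solution $\tilde\psi$ that ends in $g_J$.

*Localization of the dark state.* From $VD=0$ and Eq. (A1), we obtain $\langle J_x^2+J_y^2\rangle\le J/|\xi|$. Therefore

$$\langle|m|\rangle\ge\langle m^2\rangle/J\ge J-1/|\xi| .$$

The dark-state populations at $m$ and $-m$ have ratio $(p/s)^{2m}$, and $|\ln(p/s)|\ge2|\xi|$. Using $x(1-\tanh x)\le1$ for $x\ge0$, we find

$$\operatorname{sgn}(\xi)\langle m\rangle\ge\big\langle|m|\tanh(2|\xi||m|)\big\rangle\ge J-2/|\xi| .$$

At $\pm\tau_1$, we have $J|\xi|\ge\min(K/2\delta,\pi J/4)$.

*Central region.* Since $|d\langle m\rangle/d\tau|\le(\Omega_p+\Omega_s)/2$, Eq. (3) bounds the change of $\langle m\rangle$ during $|\tau|\le\tau_1$ by

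$$\nu\gamma\int_{-\tau_1}^{\tau_1}\frac{d\tau}\sigma\le C\gamma\sqrt{J\tau_1}\le CJ\sqrt{K\delta}.$$

Choose $K$ large, then $\delta$ small, and then $J$ large. The three estimates show that, at time $\tau_1$, the state $\psi$ has $\langle m\rangle\le-0.9J$, while $\tilde\psi$ has $\langle m\rangle\ge0.9J$.

By Markov's inequality, $\psi$ has weight at most $0.1$ on $m\ge0$, and $\tilde\psi$ has weight at most $0.1$ on $m\le0$. Hence

$$P_N=|\langle\tilde\psi|\psi\rangle|^2\le(2\sqrt{0.1})^2<\tfrac12 .$$
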